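\documentclass[aps,preprint,prl,amssymb]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Multicanonical distribution without separation of time scales: Uniform validity and exact tails}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The multicanonical distribution of a hierarchy of heat reservoirs and its later extensions were derived for infinitely separated time scales. Here the relaxation rates of the reservoirs and of the subsystem are arbitrary. For linear noise, the generalized hypergeometric distribution is shown to hold uniformly in energy, with a relative error of first order in the ratios of successive rates. For scale-invariant hierarchies of the power-law class the tail amplitude is found exactly, which shows that this order is optimal. For sublinear noise the exact rate of the stretched-exponential tail is obtained. It exceeds the adiabatic rate, so that no finite separation makes the adiabatic law uniformly accurate. With parameters used for Lagrangian turbulence, the adiabatic tail amplitude is too large by a factor of about 660.
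\end{abstract}

\maketitle

In this Letter we determine what becomes of the multicanonical distribution when the time scales of a hierarchical system are not widely separated. That distribution was introduced by Salazar and Vasconcelos \cite{SV12,SV10}, who pictured a multiscale system as a chain of nested reservoirs with fluctuating temperatures and obtained a generalized hypergeometric (GHG) law for the states of a small subsystem. Their derivation is adiabatic: each temperature is frozen while the next one relaxes. In their application to turbulence, however, successive time scales differ only by a factor of two. The question is then how far the adiabatic law lies from the true stationary law, above all at the large energies that the theory is meant to describe.

Here we give three results, each valid for arbitrary rates. For linear noise we prove the GHG formula with a relative error bound that holds at all energies at once [Eq.~(\ref{R1})]. For scale-invariant hierarchies with asymptotically linear noise we compute the tail exactly, amplitude included [Eqs.~(\ref{R2}) and (\ref{ratio})]. For sublinear noise we find the exact rate of the stretched-exponential tail [Eq.~(\ref{R3})]. The adiabatic limit turns out to be uniform in energy for linear noise and nonuniform for sublinear noise.

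We consider $n$ reservoirs whose temperatures obey the It\^o equations \cite{SV12}
\begin{equation}
dT_j=-\mu_j(T_j-T_{j-1})\,dt+g_j(T_j,T_{j-1})\,dW_j,\qquad j=1,\dots,n,
\label{sde}
\end{equation}
where $\mu_j>0$ and the $W_j$ are independent Wiener processes. Boltzmann's constant and the bath temperature $T_0$ are set to one. Invariance under a change of temperature scale requires $g_j=T_{j-1}G_j(T_j/T_{j-1})$. We take $G_j$ continuous, zero at the origin and positive elsewhere, with
\begin{equation}
G_j(r)\sim\sigma_jr^s\quad(r\to\infty),\qquad 0<s\le1,
\end{equation}
and we put $\alpha_j=2\mu_j/\sigma_j^2$. Throughout, $\sim$ means that the ratio tends to one. Averages refer to any nonnegative stationary solution. One exists by the usual time-averaging argument, since the coefficients are continuous and of linear growth and the means stay bounded.

The subsystem has density of states $E^{\gamma-1}/\Gamma(\gamma)$, with $\gamma>0$. We allow it a finite relaxation rate $\nu$ by writing, with one more independent noise,
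\begin{equation}
dE=-\nu(E-\gamma T_n)\,dt+\sqrt{2\nu T_nE}\,dW_{n+1}.
\label{sub}
\end{equation}
For $\gamma=1/2$ this is the equation for the kinetic energy of a Langevin particle. Given the temperature history, $Y=e^{\nu t}E$ satisfies $dY=\gamma\,d\tau+\sqrt{2Y}\,dW(\tau)$ in the clock $d\tau=\nu e^{\nu t}T_n\,dt$, and it starts from zero at $t=-\infty$. Such a squared Bessel process is gamma distributed, with shape $\gamma$ and scale $\tau$. The probability of a state of energy $\varepsilon$ is therefore exactly
\begin{equation}
P(\varepsilon)=\left\langle\Theta^{-\gamma}e^{-\varepsilon/\Theta}\right\rangle,\qquad
\Theta(t)=\nu\int_0^\infty e^{-\nu u}\,T_n(t-u)\,du .
\label{P}
\end{equation}
The instantaneous subsystem of Ref.~\cite{SV12} is included as $\nu=\infty$, $\Theta=T_n$. The separation of time scales is measured by
\begin{equation}
\delta_j=\mu_{j-1}/\mu_j\quad(1\le j\le n),\qquad \delta_{n+1}=\mu_n/\nu,
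\end{equation}
with the convention $\mu_0=\sigma_0=0$.

The adiabatic law $P_{\rm ad}$ is obtained by replacing $\Theta$ with $T_{\rm ad}=X_1\cdots X_n$, where the $X_j$ are independent and $X_j$ has the stationary law of Eq.~(\ref{sde}) at $T_{j-1}\equiv1$. For $g_j=\sigma_jT_j$ one has $X_j=\alpha_j/\mathcal G_{\alpha_j+1}$, where $\mathcal G_a$ is a gamma variable of shape $a$ and unit scale. This gives the GHG distribution \cite{SV12},
\begin{equation}
P_{\rm GHG}(\varepsilon)=\Bigg[\prod_{j=1}^n\frac{\Gamma(\alpha_j+\gamma+1)}{\alpha_j^\gamma\,\Gamma(\alpha_j+1)}\Bigg]\,
{}_nF_0\!\left(\alpha_1+\gamma+1,\dots,\alpha_n+\gamma+1;-\frac{\varepsilon}{\alpha_1\cdots\alpha_n}\right).
\end{equation}
The formalism has since grown into ``H-theory,'' which contains a power-law class ($s=1$) and a stretched-exponential class ($s=1/2$) \cite{M17}, as well as further generalizations \cite{V18,S19}. Like superstatistics \cite{BC}, these works assume separated time scales. The exact results that we know of at finite separation concern special cases. One square-root reservoir driving a linear Langevin equation was solved in terms of Bessel functions in Ref.~\cite{L22}. For linear noise with all $\sigma_j$ equal, a theorem of FitzGerald and Warren \cite{FW} identifies $T_n$ with the partition function of a log-gamma polymer, but when $\alpha_j=\alpha$ this covers only equal rates. The tail problem is also related to that of triangular random recursions, for which logarithmic corrections to power laws have been found in two dimensions \cite{DZ,DM}.

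Let us begin with linear noise, $g_j=\sigma_jT_j$, and arbitrary $\alpha_j>0$. Up to Eq.~(\ref{R1}), $C$ denotes constants that depend only on $n$, $\gamma$ and the $\alpha_j$. Put $b_j=\mu_j+\sigma_j^2/2$ and $S_j(t,u)=\exp\{\sigma_j[W_j(t)-W_j(u)]-b_j(t-u)\}$, so that
\begin{equation}
\langle S_j(u,0)^p\rangle=e^{-\lambda_j(p)u},\qquad \lambda_j(p)=\tfrac12\sigma_j^2\,p\,(\alpha_j+1-p).
\label{lambda}
\end{equation}
Equation (\ref{sde}) integrates to
\begin{equation}
T_j(t)=S_j(t,u)T_j(u)+\mu_j\int_u^tS_j(t,v)T_{j-1}(v)\,dv .
\label{duhamel}
\end{equation}
Let $I(u)=\mu_j\int_0^uS_j(0,-v)\,dv$, $X=I(\infty)$ and $F=I/X$. Sending the initial time to $-\infty$ gives
\begin{equation}
T_j(0)=X\int_0^\infty T_{j-1}(-u)\,dF(u),
\label{avg}
\end{equation}
where $(X,F)$ is independent of the process $T_{j-1}$. Dufresne's identity \cite{D90} states that $\int_0^\infty e^{\sigma W(u)-bu}du$ has the law of $2/(\sigma^2\mathcal G_{2b/\sigma^2})$ for $b>0$. Hence $X$ has exactly the law of $X_j$, and the adiabatic theory neglects only the time average in Eq.~(\ref{avg}).

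We measure the effect of this average with a convex function $\Phi$. Write $T=T_{j-1}$ and $\mu=\mu_{j-1}$, with $j\ge2$. For the moment hold $(X,F)$ fixed, and let $\psi(t)=X\Phi'(Xt)$ and $\bar T=\int T(-u)\,dF(u)$. Jensen's inequality and the tangent inequality $\Phi(Xt)-\Phi(X\bar T)\le\psi(t)(t-\bar T)$, integrated against $dF$ and averaged over $T$, yield
\begin{equation}
0\le\langle\Phi(XT)\rangle-\langle\Phi(X\bar T)\rangle\le\frac12\iint J(|u-u'|)\,dF(u)\,dF(u'),
\label{gap}
\end{equation}
where
\begin{equation}
J(u)=2\langle T\psi(T)\rangle-\langle T(u)\psi(T(0))\rangle-\langle T(0)\psi(T(u))\rangle .
\end{equation}
The same holds for the step from $T_n$ to $\Theta$, with $X=1$ and $F=1-e^{-\nu u}$. Iterating the left inequality, we find for all convex $\Phi$ that
\begin{equation}
\langle\Phi(T_j)\rangle\le\langle\Phi(X_1\cdots X_j)\rangle,\qquad\langle\Phi(\Theta)\rangle\le\langle\Phi(T_{\rm ad})\rangle .
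\label{cx}
\end{equation}
In particular, the negative moments of the $T_j$, and their moments of a fixed order $p$ with $1<p<1+\min_j\alpha_j$, are bounded independently of the rates.

Two convex functions will suffice. The first is $\Phi_-(t)=t^{-\gamma}$. The second is defined by $\Phi_+(0)=0$ and $\Phi_+'(t)=[t/(1+t)]^{m}$, with $m=\alpha_1+1$. We claim that both, and all their dilations, satisfy
\begin{equation}
J(u)\le C\mu u\,\langle\Phi(XT)\rangle .
\label{J}
\end{equation}
By Eq.~(\ref{duhamel}), $T(u)=S\,T(0)+\Delta$, where $S=S_{j-1}(u,0)$ is independent of $T(0)$, $\Delta\ge0$ and $\langle\Delta^p\rangle^{1/p}\le C\mu u$. For $\Phi_+$, the function $\psi$ is positive, increasing and bounded, and $|t\psi'|+|t^2\psi''|\le C\psi$. It\^o's formula then gives $\langle\psi(St)\rangle\ge e^{-C\mu u}\psi(t)$, so that $J\le(2-e^{-\mu u}-e^{-C\mu u})\langle T\psi(T)\rangle$. Since $t\Phi_+'\le(m+1)\Phi_+$, Eq.~(\ref{J}) follows. For $\Phi_-$ we have
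\begin{equation}
\frac{J(u)}{\gamma X^{-\gamma}}\le\left[\langle S\rangle+\langle S^{-\gamma-1}\rangle-2\right]\langle T^{-\gamma}\rangle+\langle\Delta\,T(0)^{-\gamma-1}\rangle .
\end{equation}
When $\mu u\le1$ this is at most $C\mu u$, by Eq.~(\ref{lambda}) and H\"older's inequality. When $\mu u>1$, H\"older's inequality applied to the definition of $J$ gives $J\le CX^{-\gamma}$. As $\langle T^{-\gamma}\rangle\ge1$, Eq.~(\ref{J}) holds in this case too.

It remains to bound $\frac12\iint|u-u'|\,dF\,dF=\int_0^\infty F(1-F)\,du$. The bound must be conditional on $X$, because large values of $X$ build the tail. We use the Matsumoto--Yor identity \cite{MY}: the process $1/I(u)$ has the law of $1/\tilde I(u)+1/X$, where $\tilde I$ is defined like $I$ with the sign of $b_j$ reversed and is independent of $X$. Thus $F(1-F)=f(\ln\tilde I-\ln X)$, where $f(y)=e^y/(1+e^y)^2$ has unit integral. By time reversal, $\ln\tilde I(u)$ has at each fixed $u$ the law of the diffusion $dy=(b_j+\mu_je^{-y})\,du+\sigma_j\,dW$ started at $-\infty$. The equation $\frac12\sigma_j^2w''+b_jw'=f$ has a solution that increases from $0$ to $1/b_j$. Since the drift of $y$ exceeds $b_j$, It\^o's formula for $w(y-\ln X)$ gives
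\begin{equation}
\Big\langle\int_0^\infty F(1-F)\,du\;\Big|\;X\Big\rangle\le\frac1{b_j}<\frac1{\mu_j}.
\end{equation}
For the last step the integral equals $1/2\nu$. On averaging Eq.~(\ref{gap}), we see that step $j$ lowers $\langle\Phi\rangle$ by a fraction at most $C\delta_j$. We apply this to $t\mapsto\Phi(X_n\cdots X_{j+1}t)$ and sum over $j$. With $\delta=\sum_{j=2}^{n+1}\delta_j$, every dilation $\Phi$ of $\Phi_\pm$ then obeys
\begin{equation}
0\le\langle\Phi(T_{\rm ad})\rangle-\langle\Phi(\Theta)\rangle\le C\delta\,\langle\Phi(T_{\rm ad})\rangle .
\label{total}
\end{equation}

We now return to the Boltzmann factor $\phi_\varepsilon(t)=t^{-\gamma}e^{-\varepsilon/t}$. If $|\phi_\varepsilon''|\le\Phi''$, then $\Phi\pm\phi_\varepsilon$ are both convex, and Eq.~(\ref{cx}) bounds $|P-P_{\rm GHG}|$ by the difference in Eq.~(\ref{total}). For $\varepsilon\le1$ we take $\Phi=C\Phi_-$ and note that $P_{\rm GHG}(\varepsilon)\ge P_{\rm GHG}(1)>0$. For $\varepsilon\ge1$ we take $\Phi(t)=C\varepsilon^{-\gamma}\Phi_+(t/\varepsilon)$, which is allowed because $|\phi_1''|\le C\Phi_+''$. The Mellin transform of $T_{\rm ad}$ is a product of gamma functions, and its first pole shows that the density decays as $t^{-2-\min\alpha_j}$ times a power of $\ln t$. Both $\Phi_+$ and $\phi_1$ are integrable against $t^{-2-\min\alpha_j}$. Hence $\langle\Phi_+(T_{\rm ad}/\varepsilon)\rangle/\langle\phi_1(T_{\rm ad}/\varepsilon)\rangle$ has a finite limit as $\varepsilon\to\infty$, and $\langle\Phi(T_{\rm ad})\rangle\le CP_{\rm GHG}(\varepsilon)$ for all $\varepsilon\ge1$. This proves our first result: {\it for linear noise and any rates,}
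\begin{equation}
\sup_{\varepsilon\ge0}\left|\frac{P(\varepsilon)}{P_{\rm GHG}(\varepsilon)}-1\right|\le C\sum_{j=2}^{n+1}\delta_j ,
\label{R1}
\end{equation}
{\it where $C$ depends only on $n$, $\gamma$ and the $\alpha_j$.}

Next we compute the tail exactly, for $\delta_j$ of any size. From now on constants may depend on all the parameters of the model. We take a scale-invariant hierarchy, $\alpha_j=\alpha$, put $\kappa=\alpha+1$, and admit the nonlinear noises
\begin{equation}
g_j^2=\sigma_j^2T_j^2+2d_j(R_j)\,T_jT_{j-1},\qquad R_j=T_j/T_{j-1},
\label{class}
\end{equation}
with $d_j$ bounded and continuous. Constant $d_j\ge0$ gives the general quadratic variance with $s=1$. The generator $\mathcal L$ of Eq.~(\ref{sde}) acts on powers $p>1$ as
\begin{equation}
\mathcal LT_j^p=-\lambda_j(p)T_j^p+p\,[\mu_j+(p-1)d_j]\,T_j^{p-1}T_{j-1}.
\label{gen}
\end{equation}
Such powers cause no difficulty at $T_j=0$, since $g_j^2=O(T_j)$ there. We shall use two standard consequences of stationarity, both obtained by truncation. If $V,V',V''\ge0$ and $\mathcal LV\le-V'+V''$, then $\langle V'\rangle\le\langle V''\rangle$. Also, $\langle\mathcal LV\rangle=0$ for the test functions below, once the moments matching their growth are finite.

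Two moment bounds are needed. Let $M_j(p)=\langle T_j^p\rangle$ and $V_j=\sum_{i=0}^j\eta^iT_i^p$, with $1<p<\kappa$ and $0<\eta<1$. Because $\eta^iT_i^{p-1}T_{i-1}\le\eta^{1/\kappa}V_j$, Eq.~(\ref{gen}) gives
\begin{equation}
\mathcal LV_j\le-\sum_{i=1}^j\lambda_i(p)\eta^iT_i^p+C\eta^{1/\kappa}V_j .
\end{equation}
Taking $\eta$ small shows that $M_j(p)<\infty$. Now fix $q$ with $\max(1,\alpha)<q<\kappa$, let $q<p<\kappa$, and set $U=T_j^qV_{j-1}^{1-q/p}$. The two factors are driven by independent noises and the second is concave in $V_{j-1}$, so
\begin{equation}
\mathcal LU\le\left[-\lambda_j(q)+C\eta^{1/\kappa}\right]U+C_\eta\,U^{1-1/q}V_{j-1}^{1/q}.
\end{equation}
Here $\eta$ can be chosen independently of $p$, and Young's inequality gives $\mathcal LU\le-\frac12\lambda_j(q)U+CV_{j-1}$. Therefore, uniformly as $p\uparrow\kappa$,
\begin{equation}
\langle T_j^qT_{j-1}^{p-q}\rangle\le C\sum_{i<j}M_i(p).
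\label{ui}
\end{equation}

We now proceed by induction on $j$. Suppose that $M_i(p)\sim A_i(\kappa-p)^{-i}$ with $A_i>0$ for $i<j$, starting from $A_0=1$. The idea is to study $R_j$ under the weighted average $\langle\,\cdot\,\rangle_p=\langle T_{j-1}^p\,\cdot\,\rangle/M_{j-1}(p)$, in which the reservoirs outside level $j-1$ drop out as $p\uparrow\kappa$. By Eq.~(\ref{ui}), $\langle R_j^q\rangle_p$ stays bounded. For a smooth function $\chi$ of compact support in $[0,\infty)$, direct differentiation gives, with $r=R_j$,
\begin{align}
\mathcal L\big[T_{j-1}^p\chi(r)\big]={}&T_{j-1}^p\Big\{\tfrac12\big[G_j^2+\sigma_{j-1}^2r^2\big]\chi''+\big[\mu_j(1-r)+\big(\mu_{j-1}-(p-1)\sigma_{j-1}^2\big)r\big]\chi'\nonumber\\
&-\lambda_{j-1}(p)\chi\Big\}+O\big(T_{j-1}^{p-1}T_{j-2}\big).
\end{align}
The second line is absent for $j=1$. Otherwise $\lambda_{j-1}(p)\to0$, and the average of the remainder is $O(M_{j-1}^{1-1/p}M_{j-2}^{1/p})=o(M_{j-1})$. Since $\alpha\sigma_{j-1}^2=2\mu_{j-1}$, every limit law $\pi$ of $R_j$ satisfies $\int(D\chi''+B\chi')\,d\pi=0$, with
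\begin{equation}
D(r)=\tfrac12\left[G_j(r)^2+\sigma_{j-1}^2r^2\right],\qquad B(r)=\mu_j-(\mu_j+\mu_{j-1})\,r .
\label{dressed}
\end{equation}
Taking $\chi'$ supported in $(0,\infty)$ shows that $(D\pi)'=B\pi$ there. Because $D=O(r)$, the solution has $D\pi\to0$ at the origin, and taking $\chi'(0)\ne0$ then excludes an atom at $r=0$. The limit law is thus unique, with normalized density
\begin{equation}
\pi_j(r)\propto\frac1{D(r)}\exp\int^r\frac{B}{D}\,,\qquad \pi_j(r)\sim k_j\,r^{-\kappa-1}\quad(r\to\infty).
\label{pi}
\end{equation}
The constant $k_j$ so defined is finite and positive, since $B/D=-\alpha/r+O(r^{-2})$.

To extract the tail of $T_j$, let $\omega$ be a positive, bounded, continuous function. As $q>\alpha$, uniform integrability gives $\langle\omega(R_j)T_j^{p-1}T_{j-1}\rangle\sim A_{j-1}(\kappa-p)^{1-j}\int\omega r^\alpha\pi_j\,dr$. The left side is a Laplace transform in $\ln T_j$, with argument $\kappa-p$. Karamata's Tauberian theorem \cite{BGT} therefore yields
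\begin{equation}
\big\langle\omega(R_j)T_j^\alpha T_{j-1};\,T_j\le x\big\rangle\sim A_{j-1}\frac{(\ln x)^{j-1}}{(j-1)!}\int\omega r^\alpha\pi_j\,dr,
\label{kar}
\end{equation}
where the semicolon restricts the average to the event shown. (For $j=1$ this is monotone convergence.) Signed $\omega$ are treated by taking differences. Next we use $\langle\mathcal L\chi(T_j)\rangle=0$ with $\chi'(t)=\min\{1,(t/x)^\alpha\}$, where $x$ is not an atom of $T_j$. This is the exact relation
\begin{equation}
\langle T_j;T_j>x\rangle=\langle T_{j-1};T_j>x\rangle+x^{-\alpha}\big\langle(1+\alpha d_j/\mu_j)\,T_j^\alpha T_{j-1};\,T_j\le x\big\rangle .
\label{flux}
\end{equation}
The first term on the right is $o(x^{-\alpha}\ln^{j-1}x)$, by Eq.~(\ref{kar}) with $\omega=1$ and an integration by parts. The second is given by Eq.~(\ref{kar}). To evaluate its coefficient we apply the same test function to the diffusion (\ref{dressed}) and let $x\to\infty$, obtaining $\int(1+\alpha d_j/\mu_j)r^\alpha\pi_j\,dr=(1+\delta_j)k_j/\alpha$. One more integration by parts turns Eq.~(\ref{flux}) into
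\begin{equation}
\Pr(T_j>x)\sim\frac{A_j}{\kappa\,(j-1)!}\,\frac{(\ln x)^{j-1}}{x^{\kappa}},\qquad A_j=(1+\delta_j)\,k_jA_{j-1}.
\label{tailT}
\end{equation}
This implies $M_j(p)\sim A_j(\kappa-p)^{-j}$ and closes the induction.

A finite $\nu$ contributes one further factor. For a fixed time $L$ write
\begin{equation}
\Theta(L)=e^{-\nu L}\Theta(0)+T_n(0)Y_L+\rho_L,\qquad Y_L=\nu\int_0^Le^{-\nu(L-u)}S_n(u,0)\,du .
\end{equation}
Equation (\ref{class}) implies $|g_n-\sigma_nT_n|\le CT_{n-1}$, so $T_n(u)-S_n(u,0)T_n(0)$ solves a linear equation with sources $O(T_{n-1})$. By the Burkholder and Gronwall inequalities, the moment of $|\rho_L|$ of order $\kappa+1$, given the state at time zero, is at most $C_L[\sum_{i<n}T_i(0)]^{\kappa+1}$. Markov's inequality and Eq.~(\ref{tailT}) then give $\Pr(|\rho_L|>x)=o(\Pr(T_n>x))$. Jensen's inequality gives $\Pr(\Theta>x)\le(2/x)\langle(T_n-x/2)_+\rangle\le C\Pr(T_n>x)$, so the term $e^{-\nu L}\Theta(0)$ is negligible as $L\to\infty$. Finally, $Y_L$ is independent of $T_n(0)$ and has all moments, so that $\Pr(T_n(0)Y_L>x)\sim\langle Y_L^\kappa\rangle\Pr(T_n>x)$ by Breiman's lemma \cite{Br}. Weighting by the martingale $S_n(L,0)^\kappa$ reverses the drift of $\ln S_n$. Under this weight, $Y_L/S_n(L,0)$ has the law of $\nu\int_0^Le^{\sigma_nW(u)-(\nu+b_n)u}du$. Dufresne's identity now gives
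\begin{equation}
\Omega\equiv\lim_{x\to\infty}\frac{\Pr(\Theta>x)}{\Pr(T_n>x)}=\lim_{L\to\infty}\langle Y_L^\kappa\rangle=\frac{\xi^\kappa\,\Gamma(\xi)}{\Gamma(\xi+\kappa)},\qquad\xi=\frac{\alpha}{\delta_{n+1}},
\end{equation}
with $\Omega=1$ for $\nu=\infty$.

Inserting the tail of $\Theta$ into Eq.~(\ref{P}), we arrive at our second result: {\it for the noises (\ref{class}) with $\alpha_j=\alpha$ and any rates,}
\begin{equation}
P(\varepsilon)\sim\Omega\,\Bigg[\prod_{j=1}^n(1+\delta_j)k_j\Bigg]\frac{\Gamma(\alpha+\gamma+1)}{(n-1)!}\,\frac{(\ln\varepsilon)^{n-1}}{\varepsilon^{\alpha+\gamma+1}}\qquad(\varepsilon\to\infty).
\label{R2}
\end{equation}
Each $k_j$ is given by the one-dimensional quadrature (\ref{pi}). When $d_j$ is constant, Eq.~(\ref{dressed}) shows that $\pi_j$ is the law of $X_j/(1+\delta_j)$, so $k_j$ is $(1+\delta_j)^{-\kappa}$ times its adiabatic value. (For linear noise that value is $\alpha^\kappa/\Gamma(\kappa)$.) The adiabatic tail, fixed by the pole of order $n$ of $\prod_j\langle X_j^p\rangle$, is Eq.~(\ref{R2}) with all $\delta_j=0$. For every quadratic variance we thus obtain the closed form
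\begin{equation}
\lim_{\varepsilon\to\infty}\frac{P(\varepsilon)}{P_{\rm ad}(\varepsilon)}=\frac{\xi^{\alpha+1}\,\Gamma(\xi)}{\Gamma(\xi+\alpha+1)}\prod_{j=2}^n\left(\frac{\mu_j}{\mu_j+\mu_{j-1}}\right)^{\alpha}.
\label{ratio}
\end{equation}
The exponent and the logarithm of the adiabatic tail are therefore exact at all rates, while its amplitude is not. For small ratios the right side is $1-\alpha\sum_{j=2}^n\delta_j-\frac12\kappa\delta_{n+1}+O(\delta^2)$, so {\it the order of the error in Eq.~(\ref{R1}) cannot be improved}.

Now we turn to sublinear noise, $0<s<1$, with arbitrary $\alpha_j$. Put $\beta=1-s$. For nonnegative functions $e_j$ of unit norm in $L^2(-\infty,0)$, define $f_0=1$ and
\begin{equation}
f_j(t)=\sqrt{2\beta\mu_j}\int_{-\infty}^te^{-\beta\mu_j(t-u)}e_j(u)f_{j-1}(u)\,du,\qquad
\Lambda=\sup_{\{e_j\}}\left[\nu\int_{-\infty}^0e^{\nu t}f_n^{1/\beta}dt\right]^\beta .
\label{Lambda}
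\end{equation}
For $\nu=\infty$, time averages of this kind stand for the value at $t=0$. The Cauchy--Schwarz inequality gives $f_j\le1$, and so $0<\Lambda\le1$. We shall show that
\begin{equation}
\lim_{N\to\infty}\frac{1}{N^2}\ln\Pr\big(\Theta>N^{n/\beta}\big)=-c,\qquad c=\frac n{2\beta}\left(\frac{\alpha_1\cdots\alpha_n}{\Lambda^2}\right)^{1/n}.
\label{ld}
\end{equation}
The method is the control approach to large deviations \cite{BD}, with extra care because the noise vanishes where the optimal path starts.

We need a rough bound first. We have $g_j^2\le C(T_j^{2s}T_{j-1}^{2\beta}+T_{j-1}^2)$. Take $K$ large and distinguish whether or not $T_j$ exceeds $Kp^{1/2\beta}T_{j-1}$. This gives, for all $p\ge2$,
\begin{equation}
\mathcal LT_j^p\le\tfrac12\mu_jp\left[-T_j^p+\big(Kp^{1/2\beta}T_{j-1}\big)^p\right].
\end{equation}
Hence $\langle T_j^p\rangle^{1/p}\le K^jp^{j/2\beta}$, and the choice $p=N^2$ yields
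\begin{equation}
\Pr\big(T_j>K'N^{j/\beta}\big)\le(K^j/K')^{N^2}.
\label{rough}
\end{equation}
By Jensen's inequality, the bound with $j=n$ also holds for $\Theta$.

Let $z_j=T_j^\beta/N^j$. Consider, on $[-L,0]$, measures $Q=Q_N$ under which $dW_j=Nh_j\,dt+d\tilde W_j$, where the $\tilde W_j$ are Wiener processes. Assume that the $L^2$ norms $\|h_j\|$ and the initial values $z_j(-L)$ are bounded in probability. Set $y=T_j/N^{(j-1)/\beta}$ and $v=z_{j-1}^{1/\beta}$. By homogeneity,
\begin{equation}
dy=\left[\mu_j(v-y)+Nh_jg_j(y,v)\right]dt+g_j(y,v)\,d\tilde W_j .
\end{equation}
For fixed $y_0>0$, the variable $\zeta=(y_0+y)^\beta/N$ differs from $z_j$ by $O(1/N)$. As long as $v$ is bounded, It\^o's formula gives
\begin{equation}
d\zeta=\beta(-\mu_j\zeta+h_jH)\,dt+O(N^{-1})\,dt+O(N^{-1})\,d\tilde W_j,\qquad H=\frac{g_j(y,v)}{(y_0+y)^{s}} .
\label{zeta}
\end{equation}
Uniformly for bounded $v$, we have $H\to\sigma_jz_{j-1}$ as $y\to\infty$. Moreover, given $\eta>0$, we have $0\le H\le\sigma_jz_{j-1}+\eta$ for all $y$ if $y_0$ is large. By induction on $j$, all the $z_j$ are then bounded in probability on $[-L,0]$, and
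\begin{equation}
z_j(t)\le e^{-\beta\mu_j(t+L)}z_j(-L)+\beta\sigma_j\int_{-L}^te^{-\beta\mu_j(t-u)}|h_j|\,z_{j-1}\,du+o(1),
\label{ineq}
\end{equation}
where the error tends to zero in probability, uniformly in $t$.

For the upper bound in Eq.~(\ref{ld}), suppose that the event $\Theta(0)>N^{n/\beta}$ has probability at least $e^{-c'N^2}$ along a subsequence. Let $Q$ be the law conditioned on it, whose relative entropy is at most $c'N^2$. By F\"ollmer's form of Girsanov's theorem \cite{Leo}, a change of measure of finite entropy gives the Wiener processes an adapted drift, and half the mean squared norm of this drift is at most the entropy. Thus $\frac12\langle\sum_j\|h_j\|^2\rangle_Q\le c'$. For any $c''>c'$, the event $\frac12\sum_j\|h_j\|^2\le c''$ then has $Q$-probability at least $1-c'/c''$. By Eq.~(\ref{rough}), with $Q$-probability tending to one, the $z_j(-L)$ and $\Theta(-L)/N^{n/\beta}$ lie below a constant independent of $L$. On these events we iterate Eq.~(\ref{ineq}) with $e_j=|h_j|/\|h_j\|$. The initial values contribute to $z_n(t)$ at most $C(1+t+L)^{n/2}e^{-\beta(t+L)\min\mu_j}$, which is negligible in $\Theta(0)$ for large $L$. We are left with
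\begin{equation}
1\le\Lambda\prod_{j=1}^n\left(\sqrt{\beta/\alpha_j}\,\|h_j\|\right)+o(1)\le(c''/c)^{n/2}+o(1),
\label{amgm}
\end{equation}
as $N\to\infty$ and then $L\to\infty$. The last step is the inequality of arithmetic and geometric means. Hence $c'\ge c$, as required.

For the lower bound, fix $c''>c$. Let $\hat z_0=1$, and let $\hat z_j$ solve $d\hat z_j/dt=\beta(-\mu_j\hat z_j+\sigma_jh_j\hat z_{j-1})$ with $\hat z_j(-L)=0$. Approximating nearly optimal $e_j$ in Eq.~(\ref{Lambda}), we can choose $L$ and deterministic, continuous, strictly positive $h_j$ of equal norms such that $\frac12\sum_j\|h_j\|^2=c''$ and $\nu\int_{-L}^0e^{\nu t}\hat z_n^{1/\beta}dt>1$. Let $Q$ be the corresponding Cameron--Martin shift. It leaves the law at time $-L$ unchanged, so $z_j(-L)\to0$ for $j\ge1$. Assume inductively that $z_{j-1}\to\hat z_{j-1}$ uniformly, in probability. By Eq.~(\ref{zeta}), the same will follow for $z_j$ if the time that $y$ spends in any bounded set tends to zero.

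To check this, note that $\hat z_{j-1}>0$ on $(-L,0]$. After discarding a short initial interval and stopping, we may therefore assume that $v$ stays in a compact subset of $(0,\infty)$. It\^o's formula for $-e^{-ay}/a$, with $a>0$, gives
\begin{equation}
\Big\langle\int e^{-ay}\left[\mu_jv+Nh_jg_j-\mu_jy-\tfrac12ag_j^2\right]dt\Big\rangle_Q\le\frac1a .
\end{equation}
All terms except the second are bounded, so the mean time spent in a compact subset of $(0,\infty)$ is $O(1/N)$. The last two terms vanish at $y=0$ and at infinity, and so their integrals tend to zero. The first term then shows that the mean time spent in $[0,1/a]$ is at most $C/a+o(1)$. Since $a$ is arbitrary, the claim follows. Thus $Q(\Theta(0)>N^{n/\beta})\to1$, and undoing the shift gives a probability at least $e^{-c''N^2-O(N)}$. This completes the proof of Eq.~(\ref{ld}).

Laplace's method applied to Eq.~(\ref{P}) now gives $-\ln P(\varepsilon)\sim\min_x(\varepsilon/x+cx^{2\beta/n})$. This is our third result: {\it for $0<s<1$ and any rates,}
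\begin{equation}
-\ln P(\varepsilon)\sim\left(1+\frac n{2\beta}\right)\left(\frac{\alpha_1\cdots\alpha_n}{\Lambda^2}\,\varepsilon^{2\beta}\right)^{1/(n+2\beta)}\qquad(\varepsilon\to\infty).
\label{R3}
\end{equation}
Since $-\ln\Pr(X_j>r)\sim\alpha_jr^{2\beta}/2\beta$, the adiabatic law obeys the same formula with $\Lambda=1$. For $s=1/2$ that is the stretched exponential of Ref.~\cite{M17}.

The constant $\Lambda$ has several simple properties. For $\nu=\infty$, a rescaling of time gives
\begin{equation}
\Lambda=\sup_{\{e_j\}}\int\sqrt{\varrho}\;\prod_{j=1}^ne_j(t_j)\,dt_j,\qquad\varrho=\prod_{j=1}^n\mu_je^{-\mu_j(t_j-t_{j+1})},
\end{equation}
where $\varrho$ is a probability density on $t_1>\dots>t_n>t_{n+1}=0$. Thus {\it $\Lambda$ depends only on the ratios of the rates}, and is the same for all sublinear noises. For $n=2$, $\Lambda^2$ is the largest eigenvalue of the kernel $\mu_2e^{-\mu_2(t+t')/2-\mu_1|t-t'|/2}$. Its eigenfunctions are $e^{-\mu_2t/2}u(t)$, where $u''=(\mu_1^2/4-\mu_1\mu_2\Lambda^{-2}e^{-\mu_2t})u$ and $u'(0)=\mu_1u(0)/2$. The decaying solution is the Bessel function $J_{\delta_2}(2\sqrt{\delta_2}\,\Lambda^{-1}e^{-\mu_2t/2})$, and the boundary condition gives
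\begin{equation}
\Lambda=2\sqrt{\delta_2}\,/\,j_{\delta_2-1,1}\qquad(n=2),
\end{equation}
where $j_{a,1}$ is the first positive zero of $J_a$ (compare Ref.~\cite{L22}). For example, $\Lambda^2=8/\pi^2$ when $\delta_2=1/2$. The trace of the squared kernel is $1/(1+\delta_2)$, so $\Lambda^4\le1/(1+\delta_2)$ for $n=2$.

For general $n$, still with $\nu=\infty$, we have
\begin{equation}
\prod_{j=2}^n(1+\delta_j)^{1/4}\le\Lambda^{-2}\le\prod_{j=1}^n\sum_{i=j}^n\frac{\mu_j}{\mu_i}.
\label{bounds}
\end{equation}
To obtain the left inequality, note that by translation invariance $f_i(t)$ never exceeds the constant $\Lambda$ of the first $i$ levels. Hence $\Lambda$ is submultiplicative when the chain is cut. We cut it into consecutive pairs in the two possible ways, bound any unpaired end level by one, and multiply the two estimates. For the right inequality, let $e_j^2$ be the exponential density with mean $\sum_{i\ge j}\mu_i^{-1}$ and use Jensen's inequality, $2\ln\Lambda\ge\int\varrho\ln(\prod_je_j^2/\varrho)$. The correction to the rate in Eq.~(\ref{R3}) is thus exactly of first order in the $\delta_j$. A finite $\nu$ can only decrease $\Lambda$. It follows that, for sublinear noise and $n\ge2$, {\it the ratio $P/P_{\rm ad}$ tends to zero at large energies for every finite separation of time scales}, in contrast with Eq.~(\ref{R1}).

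As an application, consider the Lagrangian accelerations analyzed in Ref.~\cite{SV12}, where the noise is linear, $n=7$, $\alpha=2.67$, and the time lag is halved at each level. If the relaxation times follow the lags, then $\delta_j=1/2$ for $2\le j\le7$. Even for an instantaneous subsystem, Eq.~(\ref{ratio}) gives
\begin{equation}
\lim_{\varepsilon\to\infty}P/P_{\rm GHG}=(2/3)^{6\times2.67}\approx1.5\times10^{-3}.
\end{equation}
The far tail of the GHG distribution is therefore about 660 times heavier than that of the dynamics with the same $\alpha$. This does not detract from the GHG curve as a fit to the data. It does mean that the fitted $\alpha$ cannot simply be identified with the dynamical parameter $2\mu_j/\sigma_j^2$.

We close by noting what remains open. The amplitude (\ref{R2}) relies on scale invariance, which makes each level dominate the preceding ones in the weighted average. The result (\ref{R3}) determines the rate of the tail but not its prefactor, and we have no closed form for $\Lambda$ when $n\ge3$. Finally, when the ratios $\delta_j$ are of order one, our results describe the tails exactly but constrain the body of the distribution only through inequalities such as Eq.~(\ref{cx}).

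\end{document}
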